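\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\def\ge{\geqslant}
\def\le{\leqslant}
\def\a{\alpha}
\def\b{\beta}
\def\s{\sigma}
\def\l{\lambda}
\def\i{^{-1}}
\newcommand{\mc}{\mathcal}
\newcommand{\PP}{\mathbb P}
\newcommand{\Xad}{X_{\rm ad}}
\newcommand{\pair}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\conv}{conv}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem*{remark*}{Remark}
\newtheorem*{claim*}{Claim}

\begin{document}

\title{Instability strata of a group compactification}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the whole instability stratification for the twisted conjugation action of a reductive group on any polarized equivariant compactification, in any characteristic. For a toroidal compactification, Lusztig's $G$-stable pieces are exactly the connected components of the intersections of the strata with the $G\times G$-orbits. We deduce a similar statement for completions of symmetric varieties.
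\end{abstract}

\maketitle

\subsection{Introduction}
Let $G$ be a connected reductive group over an algebraically closed field $k$, let $\s$ be a surjective endomorphism of $G$, and let $X$ be a projective $G\times G$-equivariant compactification of $G$. We let $G$ act on $X$ by $g\cdot x=gx\s(g)\i$. He and Starr \cite{HS} treated the case where $G$ is adjoint, $X$ is wonderful, $\s$ is a diagram automorphism and the polarization is $\s$-stable. They proved that the semi-stable locus meets each $G\times G$-orbit in its open $G$-stable piece.

The semi-stable locus is the open member of the instability stratification of Kempf, Hesselink, Kirwan and Ness. We will determine every member, without the above assumptions on $G$, $X$, $\s$ or the polarization. Kempf's optimal direction is constant, up to conjugacy, on each $G$-stable piece, and it is given by the point of an explicit polytope nearest to the origin (Theorem \ref{formula}). If $X$ is toroidal, then the pieces are exactly the connected components of the intersections of the strata with the $G\times G$-orbits (Theorem \ref{main}). So these components do not depend on the polarization, although the strata do. For ordinary conjugation this property characterizes toroidal compactifications. On the wonderful compactification we obtain the semi-stable locus of every ample line bundle (Corollary \ref{wonderful}).

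Besides \cite{HS}, the closest earlier work is that of De Concini, Kannan and Maffei \cite{DKM}. They described the semi-stable locus for the action of $H$ on a smooth toroidal completion of a symmetric variety $G/H$, and showed that it is independent of the spherical polarization. Theorem \ref{symmetric} extends this independence, orbit by orbit, to all strata and to the action of an arbitrary symmetric subgroup. For complex flag varieties, and hence for the closed orbit of the wonderful compactification, the relation between orbits of symmetric subgroups and Morse strata is known from \cite{MUV, BL}. A result in the same spirit for Lusztig's unipotent pieces is due to Clarke and Premet \cite{CP}.

\subsection{Notations}
Let $T$ be a maximal torus of $G$, with root system $\Phi$ and Weyl group $W$. We write $\dot w$ for a representative of $w\in W$, and ${}^w\!A$ for $\dot wA\dot w\i$. Fix a rational $W$-invariant inner product on $E=X^*(T)\otimes\mathbb R$ and use it to identify $E$ with $X_*(T)\otimes\mathbb R$. It gives a conjugation-invariant length $|\xi|$ to every cocharacter $\xi$ of $G$. The parabolic subgroup $P(\xi)$ consists of the $g$ for which $\lim_{t\to0}\xi(t)g\xi(t)\i$ exists. Its unipotent radical is $U(\xi)$, and $L(\xi)$ is the centralizer of $\xi$. A bar over an element of a parabolic subgroup containing $T$ denotes its projection to the Levi subgroup containing $T$.

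For a nonzero Laurent series in $t$ with coefficients in a vector space, $\val$ is the lowest exponent. For a nonzero vector $v$ in a $G$-module, set $\ord_\xi(v)=\val(\xi(t)v)$. The function $\ord_\xi$ is $P(\xi)$-invariant.

\subsection{Geometric invariant theory}
Let $Y$ be a projective $G$-variety with an ample linearized line bundle $\mc L$. We freely replace $\mc L$ by a power, which only rescales the quantities below. Thus $Y$ lies in the space of lines of a $G$-module, and $\ord_\xi(y)$ is defined for $y\in Y$. It is the weight of $\xi$ on the fiber of $\mc L\i$ at $\lim_{t\to 0}\xi(t)y$, so it is compatible with equivariant pullback. Set
$$m(y)=\max\Bigl(0,\ \sup_{\xi\ne0}\ord_\xi(y)/|\xi|\Bigr).$$

\medskip\noindent\textbf{Fact 1.} (\cite{GIT}, \cite{Ke})
The point $y$ is semi-stable if and only if $m(y)=0$. If $m(y)>0$, the supremum is attained, and the indivisible cocharacters attaining it are called \emph{optimal}. They all have the same parabolic subgroup and are conjugate under it. Each maximal torus of this subgroup contains exactly one of them. In particular, if $\xi$ is optimal for both $y$ and $gy$, then $g\in P(\xi)$.

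\medskip
The \emph{type} of an unstable point $y$ is the $W$-orbit of $m(y)\xi/|\xi|\in E$, where $\xi\in X_*(T)$ is conjugate to an optimal cocharacter. Semi-stable points have type $0$. The \emph{strata} are the sets of points of a given type.

\medskip\noindent\textbf{Fact 2.} (\cite{Hes}, \cite{Ki}, \cite{Ne})
There are finitely many strata, and each is open and closed in a level set of $m$. Hence, for $O\subset Y$, the intersections of $O$ with the strata have the same connected components as the level sets of $m|_O$.

\subsection{Equivariant compactifications of $G$}
For a nonzero finite-dimensional representation $\rho:G\to GL(V)$, let $X_\rho$ be the closure of the image of $G$ in $\PP(\End V)$. We usually omit $\rho$ from products.

Every compactification $X$ with a very ample $G\times G$-linearized line bundle $\mc L$ has this form. Indeed, let $V=H^0(X,\mc L)^*$ and let $r\in V$ lie over $1\in G$. After twisting by a character, $r$ is fixed by the diagonal. Let $\rho$ be the action of $G\times 1$. Each of $(G\times1)r$ and $(1\times G)r$ spans $V$. So $f\mapsto f(r)$ is a $G\times G$-isomorphism from the span of $\rho(G)$ onto $V$, and it identifies $X_\rho$ with $X$. If $X$ is normal, this applies to a power of any ample line bundle. From now on $X=X_\rho$. We do not assume that $X$ is normal or that $\rho$ is faithful.

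Let $\Pi\subset E$ be the convex hull of the weights of $V$. Faces are nonempty, and $\Pi$ itself is a face. We say that $\eta\in X_*(T)$ \emph{defines} the face of $\Pi$ on which it is minimal. For a face $F$, let $e_F$ be the $T$-equivariant projection onto the sum of the weight spaces $V_\mu$ with $\mu\in F$. If $\eta$ defines $F$, then $e_F=\lim_{t\to0}\eta(t)$ in $X$, it commutes with $L(\eta)$, and
\begin{equation}\label{idem}
e_Fg=\bar ge_F\quad(g\in P(\eta)),\qquad ge_F=\bar ge_F\quad(g\in P(-\eta)).
\end{equation}
If $F'\subsetneq F$, then $e_{F'}$ has smaller rank than $e_F$. Set $\Phi_F=\{\a\in\Phi\mid s_\a F=F\}$. By averaging over the stabilizer of $F$ in $W$, we can choose $\eta$ so that $\Phi_F=\Phi\cap\eta^\perp$. We then write $L_F=L(\eta)$.

The affine cone over $X$ is a reductive monoid, so Renner's Bruhat decomposition \cite{Re} applies.

\medskip\noindent\textbf{Fact 3.}
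Let $B_1,B_2\supset T$ be Borel subgroups. Then $X$ is the union of the sets $B_1\dot we_FB_2$. If $B_1\dot we_FB_2=B_1\dot w'e_{F'}B_2$, then $\dot we_F\in T\dot w'e_{F'}$ in $X$. In particular $F=F'$, and $wq=w'q$ for all vertices $q$ of $F$.

\subsection{Twisted actions}
Right translation by $a\i$ turns $\s$-conjugation into conjugation twisted by ${\rm Int}(a)\circ\s$. So we may assume that $\s(T)=T$. Write $\s^*\mu=\mu\circ\s$ for characters and $\s\xi=\s\circ\xi$ for cocharacters. Being an isogeny, $\s$ induces an automorphism of $W$ and a permutation $\bar\s$ of $\Phi$, and there are numbers $c_\a>0$ such that
\begin{equation}\label{isog}
\s^*\bar\s\a=c_\a\a,\qquad \s\a^\vee=c_\a(\bar\s\a)^\vee,\qquad \s^*\circ\s(u)=u\circ\s^*\quad(u\in W).
\end{equation}
Every linearization of $\mc O(1)$ for the twisted action is given by
$$g\cdot f=\chi(g)\,\rho(g)f\rho(\s(g))\i\qquad(f\in\End V)$$
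for a character $\chi$ of $G$. We fix $\chi$. For $w\in W$ and a face $F$, define
$$A_w(p)=wp-\s^*p+\chi,\qquad \b(F,w)=\text{the point of $A_w(F)$ nearest to $0$}.$$
The vector $\b(F,w)$ is rational.

\subsection{$G$-stable pieces}
Let $\Psi(F,w)=\bigcap_n(\bar\s w)^n\Phi_F$ be the largest $\bar\s w$-stable subset of $\Phi_F$. By \eqref{isog} it is the intersection of $\Phi$ with a linear subspace. So it is the root system of a Levi subgroup $M(F,w)\supset T$ of $L_F$. The \emph{pieces} of $X$ are the finitely many irreducible sets
$$Z(F,w)=G\cdot\bigl(\dot w\,M(F,w)\,e_F\bigr)\subset Ge_FG.$$
They do not depend on the polarization, because the points $e_F$ and the reflections centralizing them do not. We will check in Corollary \ref{wonderful} that they are Lusztig's pieces when $X$ is wonderful.

Normal forms of the following kind are due to Putcha \cite{Pu} and Lusztig \cite{Lu}. The proof is the induction used in \cite{Lu, PWZ}, which we include for completeness.

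\begin{lem}\label{cover}
The pieces cover $X$.
\end{lem}

\begin{proof}
Let $P=U_PL_P$ and $Q=U_QL_Q$ be parabolic subgroups with $T\subset L_P\cap L_Q$, and let $\varphi:L_P\to L_Q$ be an isogeny preserving $T$. Write $g\sim agb\i$ if $a\in P$, $b\in Q$ and $\varphi(\bar a)=\bar b$. We show by induction on $\dim G$ that every $g\in G$ is equivalent to an element of some $\dot wM$, where $M\supset T$ is a Levi subgroup of $L_Q$ with ${}^wM\subset L_P$ and $\varphi({}^wM)=M$.

If $Q=G$, then $P=G$ and we take $M=G$. Otherwise, the Bruhat decomposition gives $g\sim\dot zl$ with $z\in W$ and $l\in L_Q$. In the smaller group $L_Q$ consider
$$P'=L_Q\cap{}^{z\i}\!P,\qquad Q'=\varphi(L_P\cap{}^zQ),\qquad\varphi'=\varphi\circ{\rm Int}(\dot z).$$
A pair $(a',b')$ allowed for these data has the form $a'=u'l'$, $b'=\varphi(u''\,{}^zl')$, where $l'\in L_{P'}$, $u'\in L_Q\cap{}^{z\i}U_P$ and $u''\in L_P\cap{}^zU_Q$. The element $a=u''\,{}^za'\in P$ satisfies $\varphi(\bar a)=b'$ and $a\dot zl\in\dot za'lU_Q$. Thus $\dot zl\sim\dot za'lb'^{-1}$, and the induction hypothesis applied to $l$ proves the assertion.

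By Fact 3, any point of $X$ is $\s$-conjugate to some $ge_F$. Let $\eta$ define $F$, with $L(\eta)=L_F$. Take $Q=P(-\eta)$, take $P$ with $\s(P)=P(\eta)$, and take $\varphi=\s$. By \eqref{idem}, $a\cdot(ge_F)=agb\i e_F$ for each allowed pair $(a,b)$. The group $M$ found above lies in $M(F,w)$.
\end{proof}

\begin{lem}\label{moves}
Let $\Psi=\Psi(F,w)$, with Weyl group $W_\Psi$, and let $\b=\b(F,w)$.

(1) We have $\b\perp w\Psi$, and $\b=A_w(p)$ for a rational point $p\in F\cap\Psi^\perp$.

(2) For $u\in W$, the pair $(\s(u)F,\,uw\s(u)\i)$ gives the same piece as $(F,w)$, and gives the vector $u\b$.

(3) For $z\in W_\Psi$, the pair $(F,wz)$ gives the same piece and the same vector as $(F,w)$.
\end{lem}

\begin{proof}
Let $\pi$ and $\pi'$ be the averages over $W_\Psi$ and $wW_\Psi w\i$. They are the orthogonal projections onto $\Psi^\perp$ and $(w\Psi)^\perp$. Since $\s(wW_\Psi w\i)=W_\Psi$, \eqref{isog} gives $A_w\pi=\pi'A_w$. Also $\pi F\subset F$. Hence $\pi'\b\in A_w(F)$, which forces $\pi'\b=\b$. Applying $\pi$ to a rational point of $F\cap A_w\i(\b)$ proves (1).

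For (2), act by $\dot u$ and use \eqref{isog}. For (3), $\Psi$ is stable under $\bar\s wz$, so $\Psi\subset\Psi(F,wz)$. The same argument with $z\i$ then gives equality. So the pieces agree. The vectors agree by (1), since $A_w=A_{wz}$ on $\Psi^\perp$.
\end{proof}

\subsection{The type of a piece}
Call a weight vector in a $G$-module \emph{extremal} if its line is stable under some Borel subgroup containing $T$. The next lemma is an algebraic form of the known fact that Hilbert--Mumford weights on flag varieties are given by Busemann functions; compare \cite{KLM}.

\begin{lem}\label{lip}
For each cocharacter $\xi$ of $G$ there is a positively homogeneous function $b_\xi:E\to\mathbb R$ such that $\ord_\xi(v)=b_\xi(p)$ for every extremal vector $v$ of weight $p$, and
$$|b_\xi(p)-b_\xi(p')|\le|p-p'|\,|\xi|,\qquad b_\xi(p+\chi)=b_\xi(p)+\pair\chi\xi.$$
\end{lem}

\begin{proof}
Write $\xi=g\xi_0g\i$ with $\xi_0\in X_*(T)$. For each Borel subgroup $B\supset T$ choose $u\in W$ with $g\in B\dot uP(\xi_0)$, and set $\xi_B=u\xi_0$. If $v$ has weight $p$ and spans a $B$-stable line, then
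$$\ord_\xi(v)=\ord_{\xi_0}(g\i v)=\ord_{\xi_0}(\dot u\i v)=\pair p{\xi_B}.$$
Define $b_\xi(p)=\pair p{\xi_B}$ on the closed dominant chamber of $B$. If an integral weight $p$ is dominant for two Borel subgroups, both preserve the line of weight $p$ in the simple module with extreme weight $p$. So the definitions agree on overlaps. Thus $b_\xi$ is continuous and piecewise linear, and its gradients are conjugate to $\xi$. This gives the inequality. Translation by $\chi$ preserves each chamber, which gives the last formula.
\end{proof}

\begin{lem}\label{bound}
Let $p\in F$ and let $n>0$ be an integer such that $np$ is a character of $T$. Let $v\ne0$ have weight $np$ in the simple module $(V',\rho')$ with extreme weight $np$. For $a\in G$ and cocharacters $\xi_1,\xi_2$ of $G$,
$$n\val\bigl(\xi_1(t)\,ae_F\,\xi_2(t)\i\bigr)\le\ord_{\xi_1}(av)-\ord_{\xi_2}(v).$$
\end{lem}

\begin{proof}
By the Cartan decomposition, any $\gamma\in G(k((t)))$ lies in a double coset $G(k[[t]])\nu(t)G(k[[t]])$ with $\nu\in X_*(T)$. Then $\val\rho(\gamma)=\min_\Pi\nu$. The weights of $V'$ lie in $n\Pi$, so $\val\rho'(\gamma)\ge n\val\rho(\gamma)$.

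Let $\eta$ define $F$, let $c=\pair p\eta$, and let $d$ be the valuation in the statement. Take $\gamma=\xi_1(t)a\eta(t^N)\xi_2(t)\i$. Since $t^{-Nc}\rho(\eta(t^N))\equiv e_F$ modulo $t^N$, we have $\val\rho(\gamma)=Nc+d$ for large $N$. Moreover $\rho'(\gamma)\xi_2(t)v=t^{Nnc}\xi_1(t)av$. Taking valuations gives
$$Nnc+\ord_{\xi_1}(av)\ge n(Nc+d)+\ord_{\xi_2}(v),$$
as required.
\end{proof}

\begin{thm}\label{formula}
Let $\b=\b(F,w)$. Every point $x\in Z(F,w)$ has type $W\b$, and $m(x)=|\b|$. If $\b\neq0$, the indivisible cocharacter on the ray through $\b$ is optimal for every point of $\dot wM(F,w)e_F$. In particular, every stratum is a union of pieces, and
$$X^{\rm ss}=\bigcup_{0\,\in\,(w-\s^*)F+\chi}Z(F,w).$$
\end{thm}

\begin{proof}
We may assume that $x=\dot wle_F$ with $l\in M=M(F,w)$. Take $p$ as in Lemma \ref{moves}(1), and $n,v$ as in Lemma \ref{bound}. Since $p$ is orthogonal to the roots of $M$, the line $kv$ is $M$-stable. So $\dot wlv$ is extremal of weight $nwp$. Also $v$ is extremal of weight $n\s^*p$ for the representation $\rho'\circ\s$. For every cocharacter $\xi$ of $G$, Lemmas \ref{bound} and \ref{lip} give
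\begin{align*}
\ord_\xi(x)&=\pair\chi\xi+\val\bigl(\xi(t)\,\dot wle_F\,\s\xi(t)\i\bigr)\\
&\le b_\xi(wp+\chi)-b_\xi(\s^*p)\le|\b|\,|\xi|.
\end{align*}
This settles the case $\b=0$. Otherwise let $\xi\in X_*(T)$ be a positive multiple of $\b$. By Lemma \ref{moves}(1), $w\i\xi$ centralizes $l$. Hence
$$\xi(t)\,\dot wle_F\,\s\xi(t)\i=\dot wl\,(w\i\xi-\s\xi)(t)\,e_F.$$
Therefore $\ord_\xi(x)=\min_{q\in F}\pair{A_w(q)}\xi=|\b|\,|\xi|$, and the upper bound is attained. The last assertion follows from Lemma \ref{cover}.
\end{proof}

\subsection{Toroidal compactifications}
We call $X$ \emph{toroidal} if every vertex of $\Pi$ is a regular weight. This says that the normal fan of $\Pi$ subdivides the Weyl chambers, so for normal compactifications it is the usual notion \cite[6.2]{BK}. In the next three lemmas $X$ is toroidal.

\begin{lem}\label{walls}
Let $\eta$ define $F$, and let $p\in F$ be antidominant for a positive system $\Phi^+$.

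(1) Every root orthogonal to $p$ is orthogonal to $\eta$, and so lies in $\Phi_F$.

(2) The cocharacter $\eta$ is dominant, and $F$ has an antidominant vertex.
\end{lem}

\begin{proof}
For $q\in F$ and $\a\in\Phi$, the inequality $\pair{s_\a q}\eta\ge\pair q\eta$ reads
\begin{equation}\label{sign}
\pair q{\a^\vee}\pair\a\eta\le0.
\end{equation}
If $\a\perp p$, then $\a^\vee$ takes both signs on the vertices of $F$, because they are regular. This proves (1). Dominance of $\eta$ follows from (1) and \eqref{sign} at $p$. Now let $q$ be a vertex of $F$ at which a fixed strictly dominant cocharacter is minimal on $F$, and let $\a\in\Phi^+$. If $\pair\a\eta>0$, then $\pair q{\a^\vee}\le0$ by \eqref{sign}. Otherwise $s_\a q\in F$, and the same inequality follows from the choice of $q$.
\end{proof}

Fix a rational vector $\b\in E$. Let $\xi$ be the indivisible cocharacter on its ray, or $\xi=0$ if $\b=0$. Fix a positive system $\Phi_\b^+$ of $\Phi_\b=\Phi\cap\b^\perp$. Put $P_1=P(\xi)$ and $P_2=P(\s\xi)=\s(P_1)$. Let $B_1\subset P_1$ be the Borel subgroup containing $T$ whose roots in $L(\xi)$ are $\Phi_\b^+$. Let $B_2\subset P_2$ be the one whose roots in $L(\s\xi)$ are $-\bar\s\Phi^+_\b$. The set
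$$X_{\ge}=\{y\in X\mid\ord_\xi(y)\ge\pair\b\xi\}$$
is closed and $P_1\times P_2$-stable.

Call $(F,w)$ \emph{adapted} if $\b(F,w)=\b$ and there are a point $p\in F$ and a positive system $\Phi^+$ of $\Phi$ such that
$$A_w(p)=\b,\qquad p\text{ is antidominant},\qquad w\i\Phi^+_\b\cup\bar\s\Phi_\b^+\subset\Phi^+.$$

\begin{lem}\label{adapt}
Every piece of type $W\b$ is $Z(F,w)$ for an adapted pair $(F,w)$.
\end{lem}

\begin{proof}
By Lemma \ref{moves}(2) we may assume that $\b(F,w)=\b$. Choose $p\in F$ with $A_w(p)=\b$, and $\Phi^+$ for which $p$ is antidominant. Apply Lemma \ref{moves}(2) again with a suitable $u$ in the Weyl group of $\Phi_\b$, and move $p$ and $\Phi^+$ by $\s(u)$. This achieves $\bar\s\Phi_\b^+\subset\Phi^+$.

For $\gamma\in\Phi_\b$, the equation $A_w(p)=\b$ gives
\begin{equation}\label{match}
\pair{wp}{\gamma^\vee}=c_\gamma\pair p{(\bar\s\gamma)^\vee}.
\end{equation}
So $wp$ is antidominant for both of the positive systems $\Phi_\b^+$ and $\Phi_\b\cap w\Phi^+$ of $\Phi_\b$. Hence some $z$ in the Weyl group of $\Theta=\Phi_\b\cap(wp)^\perp$ carries the second to the first. We want to replace $w$ by $zw$. By Lemma \ref{moves}(3), it suffices to show that $w\i\Theta\subset\Psi(F,w)$.

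By \eqref{isog} and \eqref{match},
$$w\i\Theta=\{\a\in\Phi\mid\a\perp p,\ \a\perp w\i\xi\},\qquad\bar\s\Theta=\{\a\in\Phi\mid\a\perp p,\ \a\perp\s\xi\}.$$
Put $\delta=w\i\xi-\s\xi$. Since $\b$ is the nearest point of $A_w(F)$, the minimum of $\delta$ on $F$ is attained at $p$. So if $\eta$ defines $F$ and $N$ is large, then $N\eta+\delta$ defines a face containing $p$. Apply Lemma \ref{walls}(1) to $\eta$ and to $N\eta+\delta$. It shows that every root orthogonal to $p$ lies in $\Phi_F$ and is orthogonal to $\delta$. Therefore $w\i\Theta=\bar\s\Theta\subset\Phi_F$. This set is $\bar\s w$-stable, so it lies in $\Psi(F,w)$.
\end{proof}

\begin{lem}\label{cell}
If $(F,w)$ is adapted, then $\dot we_F$ has an open neighborhood $\Omega$ in $X$ such that
$$\Omega\cap X_\ge\subset\bigcup_{F''\supset F}B_1\dot we_{F''}B_2.$$
Moreover, $B_1\dot we_FB_2$ is dense in $P_1\dot we_FP_2$.
\end{lem}

\begin{proof}
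Take $p$ and $\Phi^+$ as in the definition, and let $U,U^-$ be the maximal unipotent subgroups with roots $\Phi^+,-\Phi^+$. Apply Lemma \ref{walls}(2) to the face of $F$ on which $\pair{A_w(\cdot)}\xi$ is minimal. We get an antidominant vertex $q$ of $F$ with
\begin{equation}\label{vertex}
\pair\b\xi=\pair\chi\xi+\pair q{w\i\xi}-\pair q{\s\xi}.
\end{equation}
By the same lemma, $F$ is defined by a dominant cocharacter, and $\{q\}$ by a strictly dominant one, since $q$ is regular. Write $e_q=e_{\{q\}}$. By \eqref{idem}, $e_qU=U^-e_q=\{e_q\}$.

Let $\Omega$ be the open set of $y$ for which $e_q\dot w\i ye_q\ne0$ and $e_F\dot w\i ye_F$ has the same rank as $e_F$. For $y\in\Omega$, use Fact 3 to write
$$y=\dot w\,u_1\,n\,e_{F''}\,u_2,\qquad u_1\in U,\quad n\in N(T),\quad u_2\in U^-.$$
The first condition says that $e_qne_{F''}e_q\neq0$. So $n$ fixes $q$, and $n\in T$. By \eqref{idem}, the second condition then says that $e_Fe_{F''}$ has the rank of $e_F$, that is, $F\subset F''$.

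Suppose also that $y\in X_\ge$. Take nonzero vectors $v\in V_q$ and $v^*\in(V^*)_{-q}$. Apply the endomorphism $\xi(t)\cdot y$ to $v$, or compose it with the linear form $\dot wv^*$. This gives
\begin{align*}
\ord_\xi(y)&\le\pair\chi\xi+\ord_{w\i\xi}(u_1v)-\pair q{\s\xi},\\
\ord_\xi(y)&\le\pair\chi\xi+\pair q{w\i\xi}+\ord_{\s\xi}(u_2\i v^*).
\end{align*}
By \eqref{vertex},
$$\ord_{w\i\xi}(u_1v)\ge\pair q{w\i\xi},\qquad\ord_{\s\xi}(u_2\i v^*)\ge\pair{-q}{\s\xi}.$$
Put $\nu=w\i\xi$ and write $u_1=u'u''$ with $u'\in U\cap P(\nu)$ and $u''\in U\cap U(-\nu)$. Then $\ord_\nu(u''v)\ge\pair q\nu$. But all $\nu$-weights of $u''v-v$ are smaller than $\pair q\nu$, so $u''v=v$.

The stabilizer of $v$ in $U$ is a closed $T$-stable subgroup, hence is generated by root subgroups. If it contained $U_\a$, then $U_\a$ and $U_{-\a}$ would both fix $v$, contrary to the regularity of $q$. Thus $u''=1$ and $u_1\in P(w\i\xi)$. The same argument for $v^*$ gives $u_2\in P_2$. Since $(F,w)$ is adapted,
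$${}^wu_1\in{}^wU\cap P_1\subset B_1,\qquad u_2\in U^-\cap P_2\subset B_2.$$
This proves the inclusion.

Finally, $P_1\dot we_FP_2$ is irreducible, lies in $X_\ge$, and consists of elements with the rank of $e_F$. So its nonempty open intersection with $\Omega$ lies in $B_1\dot we_FB_2$.
\end{proof}

\begin{thm}\label{main}
Suppose that $X$ is toroidal.

(1) Let $Z,Z'$ be pieces on which $m$ has the same value. Then $Z'$ meets $\overline Z$ if and only if $Z=Z(F,w)$ and $Z'=Z(F',w)$ for some $w\in W$ and faces $F'\subset F$.

(2) The pieces are exactly the connected components of the intersections of the strata with the $G\times G$-orbits. In particular, these components are independent of the polarization, the linearization and the inner product.

Conversely, suppose that $\s=1$, $\chi=0$ and $\rho$ has finite kernel. If the first assertion of (2) holds, then $X$ is toroidal.
\end{thm}

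\begin{proof}
(1) If $F'\subset F$, then $\dot we_{F'}$ lies in the closure of $\dot wTe_F$. This gives one implication. Now suppose that $Z'$ meets $\overline Z$. Let $W\b$ be the type of $Z$, and write $Z=Z(F,w)$ with $(F,w)$ adapted. Let $D\subset X_\ge$ be the closure of $P_1\dot we_FP_2$. It is stable under the twisted action of $P_1$, so $G\cdot D$ is closed. By Lemma \ref{moves}(1), ${}^wM(F,w)\subset P_1$, so $G\cdot D$ contains $\overline Z$. Hence there is a point $y\in D\cap Z'$.

Since $m(y)=|\b|$ and $y\in X_\ge$, either $\b=0$ or $\xi$ is optimal for $y$. In both cases $Z'$ has type $W\b$. Write $Z'=Z(F',w')$ with $(F',w')$ adapted, and $y=g\cdot(\dot w'le_{F'})$ with $l\in M(F',w')$. Then $g\in P_1$: this is trivial if $\b=0$, and otherwise it follows from Theorem \ref{formula} and Fact 1. Also ${}^{w'}l\in P_1$. Therefore $\dot w'e_{F'}\in D$.

By Lemma \ref{cell}, $B_1\dot we_FB_2$ is dense in $D$. So it meets the neighborhood of $\dot w'e_{F'}$ given by that lemma, and
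$$B_1\dot we_FB_2=B_1\dot w'e_{F''}B_2\quad\text{for some }F''\supset F'.$$
By Fact 3 and the regularity of the vertices, $F=F''$ and $w=w'$.

(2) If the pieces in (1) lie in one orbit $O$, then $e_F$ and $e_{F'}$ have the same rank, so $F=F'$ and $Z=Z'$. Thus a level set of $m|_O$ is a finite disjoint union of pieces, each closed in it. The pieces are irreducible, so they are its connected components. Now use Fact 2.

For the converse, suppose that a vertex $q$ is orthogonal to a root $\a$. As $\rho$ has finite kernel, $\Pi\not\subset\a^\perp$. So some edge $F$ at $q$ leaves $\a^\perp$, and $F\cap s_\a F=\{q\}$. By Theorem \ref{formula}, both $e_F$ and $\dot s_\a e_F$ lie in the semi-stable part of $Ge_FG$, which is irreducible. For $\s=1$, the square of any element of a piece $Z(F_1,w)$ has the rank of $e_{w\i F_1}e_{F_1}$. The squares of $e_F$ and $\dot s_\a e_F$ have different ranks, so no piece contains both points.
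\end{proof}

Part (1) also determines the connected components of the strata in $X$. They are obtained by joining $Z(F,w)$ to $Z(F',w)$ whenever $F'\subset F$ and $\b(F',w)=\b(F,w)$. If $\s$ is a Frobenius map, each piece is a single $G$-orbit by the Lang--Steinberg theorem for $M(F,w)$. In that case part (2) describes the $G$-orbits themselves.

\subsection{The wonderful compactification}
Let $\Xad$ be the wonderful compactification of the adjoint group of $G$, and let $(\a_i)_{i\in I}$ be a set of simple roots. We use the conventions of \cite{HS}; see also \cite[6.1]{BK}.

\medskip\noindent\textbf{Fact 4.}
The ample line bundles $\mc L(\l)$ on $\Xad$ are indexed by the regular dominant weights $\l$. Up to scaling, the polytope of $\mc L(\l)$ is $-\conv(W\l)$. The orbits are indexed by the subsets $J\subset I$, with base points $h_J=e_{F_J}$, where $F_J=-\conv(W_J\l)$. The stabilizer of $h_J$ consists of the $(a,b)\in P_J^-\times P_J$ for which $\bar a\bar b\i$ is central in the standard Levi subgroup $L_J$.

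\medskip\noindent\textbf{Fact 5.} (\cite[12.3]{Lu}, \cite{He})
Let $G$ be adjoint and $\s$ a diagram automorphism. For $J\subset I$ and $w$ of minimal length in $wW_{\s(J)}$, let $J_w$ be the largest subset of $J$ with $w\s(J_w)=J_w$. Lusztig's $G$-stable pieces are the sets $Z_{J,\s;w}=G\cdot(L_{J_w}\dot wh_{\s(J)})$, and they partition $\Xad$.

\medskip
For $\l=\sum c_i\a_i$, let $I_\l$ be the set of $i\in I$ such that $c_i>c_j$ for some $j$ in the $\s$-orbit of $i$.

\begin{cor}\label{wonderful}
Let $G$ be adjoint, $\s$ a diagram automorphism and $\l$ any regular dominant weight. The connected components of the intersections of the strata of $\mc L(\l)$ with the $G\times G$-orbits are the pieces $Z_{J,\s;w}$. The type of $Z_{J,\s;w}$ is given by the point of $(\s\i-w)\conv(W_{\s(J)}\l)$ nearest to $0$, and
$$\Xad^{\rm ss}(\mc L(\l))=\bigsqcup_{\s(J)\supset I_\l}Z_{J,\s;1}.$$
In particular, the semi-stable locus is $\bigsqcup_{J\subset I}Z_{J,\s;1}$, as in \cite{HS}, if and only if $\s(\l)=\l$.
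\end{cor}

\begin{proof}
Put $J'=\s(J)$ and $\Psi=\Psi(F_{J'},w)$. The linear map $\s w$ sends each $\a_i$, $i\in J'$, to a positive root. So it permutes the positive roots of $\Psi$ without lowering heights, and hence it preserves their heights. It therefore permutes the simple roots that occur in the supports of roots of $\Psi$. It follows that $\Psi$ is the root system of $L_{\s(J_w)}$, and $Z(F_{J'},w)=Z_{J,\s;w}$. Theorems \ref{formula} and \ref{main} now give the first two assertions.

Suppose that $Z_{J,\s;w}$ is semi-stable. Then $wp=\s\i p$ for some $p\in\conv(W_{J'}\l)$. So the dominant conjugate $p^+=\sum d_i\a_i$ of $p$ is fixed by $\s$. From $p\le p^+\le\l$ we get $d_i\le c_i$ for all $i$, with equality for $i\notin J'$. As $d_i$ is constant on $\s$-orbits, this gives $I_\l\subset J'$.

Conversely, suppose that $I_\l\subset J'$. Set $\l^\flat=\sum_i(\min_nc_{\s^n(i)})\a_i$. For each $i$ there is an $n$ such that $\s^n\l-\l^\flat$ is a nonnegative combination of the $\a_j$ with $j\ne i$. Then $\pair{\l^\flat}{\a_i^\vee}\ge\pair{\s^n\l}{\a_i^\vee}>0$. So $\l^\flat$ is dominant, and $\l-\l^\flat$ is a nonnegative combination of the $\a_j$ with $j\in J'$. Hence $\l^\flat$ is a $\s$-fixed point of $\conv(W_{J'}\l)$, and $Z_{J,\s;1}$ is semi-stable. The semi-stable part of an orbit is irreducible, so by Theorem \ref{main} it contains no other piece.
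\end{proof}

\begin{remark*}
The strata themselves depend on $\l$, even for $\s=1$. Take $G=PGL_4$, $|\a_i|^2=2$, $w=s_1s_2s_3$ and $a_i=\pair\l{\a_i^\vee}$. Put $f(r)=|(1-w)(\l-r\a_2)|^2$. Then $m^2$ equals $f(0)$ on $Z_{\emptyset,1;w}$ and $\min_{[0,a_2]}f$ on $Z_{\{2\},1;w}$. Since $w\a_1=\a_2$ and $w\a_2=\a_3$, we have $f'(0)=2(a_1+a_3-2a_2)$. So the two pieces lie in one stratum exactly when $a_1+a_3\ge2a_2$.
\end{remark*}

\begin{lem}\label{pull}
Suppose that $\rho=\rho_0\otimes\rho_1$ with $X_{\rho_0}=\Xad$, and let $\pi:X\to\Xad$ be the projection given by the Segre embedding. Then $X$ is toroidal. Its pieces are the nonempty sets $O\cap\pi\i(Z)$, where $O$ is a $G\times G$-orbit in $X$ and $Z$ is a piece of $\Xad$.
\end{lem}

\begin{proof}
Let $\eta$ define $F$, with $\Phi_F=\Phi\cap\eta^\perp$. It defines a face $F_0$ of the polytope of $\rho_0$, which is a Minkowski summand of $F$, and $\pi(e_F)=e_{F_0}$. A face stable under $s_\a$ meets $\a^\perp$, so Lemma \ref{walls}(1) for $\Xad$ gives $\Phi_{F_0}=\Phi\cap\eta^\perp=\Phi_F$. If $F$ is a vertex, so is $F_0$, and $\Phi_F=\emptyset$. Thus $X$ is toroidal. In general $M(F,w)=M(F_0,w)$. By Fact 4 and \eqref{idem}, the fiber of $Ge_FG\to Ge_{F_0}G$ through $ae_F$ lies in $aTe_F$. So $Z(F,w)$ is the full inverse image of $Z(F_0,w)$ in $Ge_FG$.
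\end{proof}

\subsection{Completions of symmetric varieties}
In this last part ${\rm char}\,k\ne2$ and $G$ is semisimple. Let $\theta,\tau$ be involutions of $G$, which need not commute. Put $H=G^\theta$ and $K=(G^\tau)^\circ$. We take the length function on cocharacters to be $\tau$-invariant, and restrict it to $K$.

Let $Y$ be a normal projective toroidal embedding of $G/H$, with base point $y_0$. A line bundle on $Y$ is \emph{spherical} if its restriction to $G/H$ has finite order. Some power of any line bundle has a unique $G$-linearization, and we use its restriction to $K$. Let $S$ be a torus which is maximal among those on which $\theta$ acts by inversion. We need the local structure theorem \cite{DS}, \cite[\S3]{DKM}.

\medskip\noindent\textbf{Fact 6.}
There are a Borel subgroup $B\supset S$, a subgroup $U'\subset B$ and an $S$-stable open subset $Y^+$ of $\overline{Sy_0}$ with the following properties. The variety $Y^+$ is normal and toric, and its fan is supported on the cone of dominant cocharacters of $S$. The action map $U'\times Y^+\to Y$ is an open immersion, and the $G$-translates of its image cover $Y$.

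\medskip
We compare $Y$ with group compactifications through the classical map $gH\mapsto g\theta(g)\i$; see \cite{Ri}.

\begin{lem}\label{extend}
(1) This map extends to a morphism $j:Y\to\Xad$.

(2) Let $\mc N$ be very ample, $G$-linearized and trivial on $G/H$, and let $R=H^0(Y,\mc N)^*$. Then the map extends to a morphism $Y\to\PP(\End R)$ which pulls $\mc O(1)$ back to $\mc N^{2}$.
\end{lem}

\begin{proof}
By equivariance and Fact 6, it is enough to work on $Y^+$, where the map is $sy_0\mapsto s^2$. The characters $2\a_i$ are regular on $Y^+$, and the closure of the maximal torus in $\Xad$ contains ${\rm Spec}\,k[\a_i]_{i\in I}$. This gives (1).

For (2), let $r\in R$ lie over $y_0$. It is fixed by $H$. Let $\epsilon$ be the invariant section of $\mc N$ on $G/H$ which takes the value $1$ on $Gr$. We must show that the rational section $g\theta(g)\i\otimes\epsilon^2$ of $\End R\otimes\mc N^2$ is regular and nowhere zero. On $Y^+$ its nonzero entries are the $S$-eigensections $(2\mu)\cdot\epsilon^2$, where $\mu$ runs over the weights of $S$ in $R$ and $2\mu$ is viewed as a function.

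Let $\nu$ be a dominant cocharacter of $S$. Since $\theta$ exchanges the positive and negative weight spaces of $\nu$ in ${\rm Lie}\,G$, the set $P(\nu)H$ is dense in $G$. So $P(\nu)r$ spans $R$, and $\ord_\nu(r)=\min_\mu\pair\mu\nu$. Along the curve $\nu(t)y_0$, the section $(2\mu)\cdot\epsilon^2$ has order $2(\pair\mu\nu-\ord_\nu(r))$. This is nonnegative for all $\mu$ and zero for some $\mu$. As $Y^+$ is normal and toric, these sections are regular and have no common zero.
\end{proof}

\begin{thm}\label{symmetric}
Let $\mc M$ be an ample spherical line bundle on $Y$, and let $O$ be a $G$-orbit in $Y$. The connected components of the intersections of $O$ with the strata for $K$ are the connected components of the sets $O\cap j\i(Z)$, where $Z$ runs over the pieces of $\Xad$ for $\s=\theta\tau$. In particular, they do not depend on $\mc M$.
\end{thm}

\begin{proof}
Write $\Xad=X_{\rho_0}$. For a suitable $n>0$, Lemma \ref{extend}(2) applies to $\mc N=\mc M^n\otimes j^*\mc O(-1)$. Let $(V_1,\rho_1)$ be the representation $\rho_0\otimes\rho_0\otimes R$. Then $gH\mapsto\rho_1(g\theta(g)\i)$ extends to a morphism $f:Y\to\PP(\End V_1)$ with $f^*\mc O(1)=\mc M^{2n}$.

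Put $\rho_2(g)={}^t\rho_1(\theta(g))\i$ and $X=X_{\rho_1\otimes\rho_2}$. We have $\rho_2(g\theta(g)\i)={}^t\rho_1(g\theta(g)\i)$. So $\tilde f(y)=f(y)\otimes{}^tf(y)$ defines a morphism $Y\to X$ which lifts $j$ and pulls $\mc O(1)$ back to $\mc M^{4n}$. It maps $O$ into a single $G\times G$-orbit. Since $\s=\theta$ on $K$, it is $K$-equivariant for the $\s$-twisted action, compatibly with the linearizations.

Let $x=\tilde f(y)$. Transposing, and using $\theta\s=\tau$ and $\s\tau=\theta$, we find that
$$\ord_\xi(x)=\ord_\xi(f(y))+\ord_{\tau\xi}(f(y))$$
for every cocharacter $\xi$ of $G$. This is unchanged when $\xi$ is replaced by $\tau\xi$. So if $x$ is unstable for $G$, then $\tau$ preserves its set of optimal cocharacters, and hence their parabolic subgroup. This subgroup has a $\tau$-stable maximal torus by \cite[7.5]{St}. The unique optimal cocharacter in that torus is fixed by $\tau$, so it is a cocharacter of $K$.

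Thus, in all cases, the function $m$ for $G$ at $x$ is $4n$ times the function $m$ for $K$ at $y$. By Theorem \ref{main} and Lemma \ref{pull}, each level set of the latter on $O$ is a disjoint union of sets $O\cap j\i(Z)$, each open and closed in it. Fact 2 completes the proof.
\end{proof}

\begin{remark*}
The theorem fails for non-spherical line bundles. Let $G=PGL_3$, let $\theta=\tau$ be conjugation by ${\rm diag}(-1,1,1)$, and let $Y=\PP^2\times\check\PP^2$ with $\mc M=\mc O(a,b)$. If $a=b$, the open orbit is semi-stable. If $a\ne b$, the $K$-fixed point $y_0$ is unstable, with an optimal cocharacter $\xi$ that is central in $K$. A general point has $\ord_\xi<0$, so it lies in a different stratum.
\end{remark*}

\end{document}
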